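# Complete charging of an open quantum battery by a near-extremal BTZ black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much work a two-level quantum battery can draw from a scalar field in the Hartle–Hawking state of a BTZ black hole. On the static and co-rotating worldlines studied so far, the steady state holds at most half of the battery's capacity. We show that its ergotropy there never exceeds the maximum of the closed battery. We then derive the transition rates on every circular orbit of the rotating hole, in the same weak-coupling model, and find that both limits can be removed. For the Neumann and transparent boundary conditions, a battery tuned just below a superradiant threshold becomes completely charged as the hole approaches extremality. No charger is needed, and the battery may be at rest. The smallest missing fraction of the charge near each threshold is asymptotic to an explicit constant times $\sqrt{T_H\ln(1/T_H)}$, where $T_H$ is the Hawking temperature. For a scalar of general mass, complete charging at these thresholds occurs exactly when the dual operator has dimension below one. It therefore fails for the Dirichlet condition. It also fails in AdS spacetime, so the steady charge distinguishes the black hole from AdS.

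## 1 Introduction

A quantum battery (QB) is a small quantum system used to store energy [1, 2]. Its performance is measured by the stored energy and by the ergotropy, the part of that energy which a unitary operation can recover [3]. The difference matters for an open QB, because a hot environment can raise the energy without supplying any recoverable work.

In curved spacetime the environment can be a quantum field. Tian, Liu, Wang and Jing [4] solved the dynamics of a statically driven two-level QB outside a non-rotating BTZ black hole. They found that Hawking radiation can lift the stored energy above the closed-battery maximum, provided the driving amplitude $A$ is smaller than the level spacing $\Delta$. They interpreted this as energy extraction from vacuum fluctuations. Liu, Tian and Wang [5] treated a QB co-rotating with a rotating hole and found that rotation weakens the effect. In both works the steady energy is at most $\Delta/2$. Hao et al. [6] studied a resonantly driven, accelerated QB in (A)dS spacetime. Its steady ergotropy is at most half of the capacity and vanishes without the drive. In all these settings the field looks thermal along the worldline.

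In this paper we keep the model of Ref. [4] but let the QB lag behind the horizon of a rotating BTZ black hole. For the Neumann and transparent conditions we show the following.

- With the charger switched off, both the steady energy and the steady ergotropy tend to the full capacity $\Delta$ as $T_H\to0$, for a suitably tuned gap.
- The optimal missing fraction is asymptotic to a constant times $\sqrt{T_H\ln(1/T_H)}$. We determine the constant and the optimal tuning.
- The charged state is the attractor of the dynamics, so it does not self-discharge.

Several ingredients are known. Spontaneous superradiance goes back to Zel'dovich and Unruh [7], and its effect on an atom near a Kerr black hole was studied by Menezes [8]. Alicki and Jenkins [9] showed that a rotating bath inverts the population of a single fermionic mode in the superradiant range. Inversion by relative motion was found for an atom above a plasmonic slab [10], and energy extraction from AdS black holes by classical sources was shown in Ref. [11]. In the BTZ spacetime, Hodgkinson and Louko [12] found that a detector which does not co-rotate responds non-thermally.

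These facts do not imply complete charging. A pointlike QB couples to all angular harmonics at once, and infinitely many of them discharge it. Our contribution is to control the whole sum up to extremality and to determine when one charging harmonic overwhelms the rest.

Section 2 recalls the model and bounds what a thermal field can achieve. Section 3 derives the rates and the charging results for the rotating black hole. Section 4 treats AdS spacetime, and section 5 contains the discussion.

## 2 The model

We set $\hbar=k_B=1$ and take the AdS length to be $\ell=1$. The letters $c$ and $C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

### 2.1 Open quantum battery model

Following Ref. [4], the battery, the charger and the coupling to a scalar field $\Phi$ are described by

$$
H_{\rm QB}=\frac\Delta2\sigma_z,\qquad H_{\rm C}=-\frac A2\sigma_x,\qquad H_{\rm I}=\mu(\sin\theta\,\sigma_z+\cos\theta\,\sigma_x)\,\Phi(x(\tau)). \tag{2.1}
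$$

Put $\Omega=\sqrt{\Delta^2+A^2}$, $\cos\Theta=\Delta/\Omega$ and $\sin\Theta=A/\Omega$. As in Refs. [4, 5], we work throughout with the weak-coupling Lindblad equation and omit the Lamb shift. In the eigenbasis of $H_{\rm QB}+H_{\rm C}$, the excitation and de-excitation rates are

$$
\gamma_\pm=\mu^2\cos^2(\theta-\Theta)\,S_\pm,\qquad S_\pm=\int_{-\infty}^{\infty}d\tau\,e^{\mp i\Omega\tau}\,G(\tau), \tag{2.2}
$$

where $G$ is the Wightman function on the stationary worldline. The pure dephasing rate is $\gamma_z=\mu^2\sin^2(\theta-\Theta)\int G\,d\tau\ge0$. We assume $\cos(\theta-\Theta)\ne0$ and define

$$
\Gamma^{\rm r}=\gamma_++\gamma_-,\qquad \Gamma=\tfrac12\Gamma^{\rm r}+2\gamma_z,\qquad p=\frac{S_+}{S_++S_-}. \tag{2.3}
$$

Thus $p$ is the steady population of the upper level. For an initially empty QB, the Bloch vector $\mathbf u$ in this basis is [4]

$$
u_1+iu_2=-\sin\Theta\,e^{(i\Omega-\Gamma)\tau},\qquad u_3=-\cos\Theta\,e^{-\Gamma^{\rm r}\tau}+(2p-1)\big(1-e^{-\Gamma^{\rm r}\tau}\big). \tag{2.4}
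$$

### 2.2 Charging performance indicators

The stored energy and the ergotropy with respect to $H_{\rm QB}$ are

$$
E=\frac\Delta2\big(1+u_3\cos\Theta+u_1\sin\Theta\big),\qquad \mathcal W=\frac\Delta2\big(|\mathbf u|+u_3\cos\Theta+u_1\sin\Theta\big). \tag{2.5}
$$

For the closed QB they coincide, with maximum $\Delta\sin^2\Theta$. For the open QB they approach

$$
E_\infty=\frac\Delta2\big[1+(2p-1)\cos\Theta\big],\qquad \mathcal W_\infty=\frac\Delta2\big[|2p-1|+(2p-1)\cos\Theta\big]. \tag{2.6}
$$

Suppose that $p\le1/2$, as holds at any positive temperature. Write $\lambda=e^{-\Gamma^{\rm r}\tau}$ and $z=-u_3$. By (2.4), $z\ge\lambda\cos\Theta$ and $u_1^2+u_2^2\le\lambda\sin^2\Theta$. We claim that

$$
|\mathbf u|-z\cos\Theta\le\sin^2\Theta .
$$

For $z\ge\cos\Theta$ this follows from $|\mathbf u|\le1$. For $\lambda\cos\Theta\le z\le\cos\Theta$, the left side is at most the convex function $\sqrt{z^2+\lambda\sin^2\Theta}-z\cos\Theta$, so it suffices to check the endpoints. At $z=\cos\Theta$ the bound is immediate. At $z=\lambda\cos\Theta$, the inequality between the arithmetic and geometric means gives

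$$
\sqrt{\lambda(\lambda\cos^2\Theta+\sin^2\Theta)}-\lambda\cos^2\Theta\le\tfrac12(1+\lambda)\sin^2\Theta\le\sin^2\Theta .
$$

Since also $u_1\sin\Theta\le\sin^2\Theta$, we obtain

$$
p\le\tfrac12\quad\Longrightarrow\quad E_\infty\le\frac\Delta2\quad\text{and}\quad \mathcal W(\tau)\le\Delta\sin^2\Theta\ \text{ for all }\tau. \tag{2.7}
$$

The thermal energy gain of Refs. [4, 5] therefore never gives more work than the closed QB can deliver. To do better one needs $p>1/2$.

## 3 Quantum battery in rotating BTZ spacetime

The rotating BTZ metric [13], with $M=r_+^2+r_-^2$, $J=2r_+r_-$ and $0\le r_-<r_+$, is

$$
ds^2=-(r^2-M)\,dt^2-J\,dt\,d\phi+r^2d\phi^2+\frac{r^2dr^2}{(r^2-r_+^2)(r^2-r_-^2)}. \tag{3.1}
$$

The QB is held at a fixed radius $r>r_+$ on the orbit $\phi=vt$. Table 1 lists our notation.

| Symbol | Meaning |
|---|---|
| $a=r_+-r_-,\ \ b=r_++r_-,\ \ \epsilon=ab$ | horizon parameters; extremality is $a=0$ |
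| $T_H=\epsilon/(2\pi r_+)$ | Hawking temperature |
| $v_H=r_-/r_+$ | angular velocity of the horizon |
| $\xi=1/(r^2-r_+^2)$ | radial coordinate; infinity is $\xi=0$ |
| $N=d\tau/dt$ | redshift factor of the orbit |
| $\omega=N\Omega$ | QB frequency with respect to $t$ |

*Table 1. Parameters of the black hole and the orbit.*

From (3.1),

$$
N(\xi)^2=\frac{1-v^2}{\xi}-(r_+v-r_-)^2. \tag{3.2}
$$

The orbit is timelike when $N^2>0$, which implies $|v|<1$. In the coordinates $\tilde t=r_+t-r_-\phi$ and $\tilde\phi=r_+\phi-r_-t$, the metric reads

$$
ds^2=\frac{-d\tilde t^2+(1+\epsilon\xi)\,d\tilde\phi^2}{\epsilon\xi}+\frac{d\xi^2}{4\xi^2(1+\epsilon\xi)}. \tag{3.3}
$$

We treat the field equation $[\Box-4h(h-1)]\Phi=0$ with falloff $\Phi\sim r^{-2h}$, for any $h>0$. The dual operator has dimension $2h$, and $h<1/2$ is the alternative quantization [14]. The Hartle–Hawking Wightman function $G_h$ is the sum over the images $\phi\to\phi+2\pi j$, $j\in\mathbb Z$, of the AdS$_3$ function [15, 16]

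$$
g=\frac{e^{-(2h-1)d}}{4\pi\sinh d},\qquad \cosh d=Z=\frac{\sqrt{(1+\epsilon\xi)(1+\epsilon\xi')}\,\cosh\tilde\phi-\cosh(\tilde t-i\eta)}{\epsilon\sqrt{\xi\xi'}}. \tag{3.4}
$$

Here $\tilde t$ and $\tilde\phi$ are coordinate differences, and $\eta\downarrow0$.

The conformally coupled field of Refs. [4, 5] has the AdS$_3$ function $[(Z-1)^{-1/2}-\zeta(Z+1)^{-1/2}]/(4\sqrt2\,\pi)$. Comparison with (3.4) gives

$$
G=\frac{1-\zeta}{2}\,G_{1/4}+\frac{1+\zeta}{2}\,G_{3/4}. \tag{3.5}
$$

So the Neumann condition ($\zeta=-1$) is $h=1/4$, the Dirichlet condition ($\zeta=1$) is $h=3/4$, and the transparent condition ($\zeta=0$) is their average.

### 3.1 Transition rates

We first turn the image sum into a sum of nonnegative terms. For $0<\eta<2\pi$, the quantity $Z$ avoids $(-\infty,1]$ and grows like $\cosh\tilde t+\cosh\tilde\phi$. Hence $g$ is a Schwartz function of $(t,\phi)\in\mathbb R^2$. Define

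$$
\hat g_\eta(\nu,m)=\int dt\,d\phi\;e^{i\nu t-im\phi}g,\qquad P=\nu-m,\quad Q=\nu+m,\quad w=r_+\nu-r_-m .
$$

Note that $w=(bP+aQ)/2$. Shifting the $\tilde t$ contour shows that $\hat g_\eta=e^{-\eta w/\epsilon}\hat g$, with $\hat g$ independent of $\eta$. We may therefore compute at $\eta=\pi$.

At this value, $(\xi\xi')^{-h}g$ is smooth down to $\xi=0$ and $\xi'=0$. For a mode with radial part $\xi^hF(\xi)$, the field equation in the metric (3.3) becomes

$$
\big(\xi^{2h}(1+\epsilon\xi)F'\big)'=\xi^{2h-1}VF,\qquad V=-\epsilon h^2-\frac{PQ+w^2\xi}{4(1+\epsilon\xi)}. \tag{3.6}
$$

Its solutions that are $C^1$ at $\xi=0$ are the multiples of the real solution defined by

$$
F(0)=1,\qquad F'(\xi)=\frac{1}{\xi^{2h}(1+\epsilon\xi)}\int_0^\xi dx\;x^{2h-1}V(x)F(x). \tag{3.7}
$$

This Volterra equation shows that $F$ is continuous in all parameters, including at $\epsilon=0$. Since $\hat g$ solves the field equation in both radial arguments, it is a multiple of $(\xi\xi')^hF(\xi)F(\xi')$.

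The multiple is fixed at $\xi=\xi'=0$. With $x_1=a(t+\phi)/2$ and $x_2=b(t-\phi)/2$,

$$
(\xi\xi')^{-h}g\big|_{\eta=\pi}\longrightarrow\frac{\epsilon^{2h}}{2\pi}(2\cosh x_1)^{-2h}(2\cosh x_2)^{-2h}.
$$

Moreover $dt\,d\phi=2\,dx_1dx_2/\epsilon$ and $\nu t-m\phi=Px_1/a+Qx_2/b$. The beta integral

$$
\int_{-\infty}^{\infty} dx\,\frac{e^{i\kappa x}}{(2\cosh x)^{2h}}=\frac{|\Gamma(h+i\kappa/2)|^2}{2\Gamma(2h)}
$$

then gives, at equal radii,

$$
\hat g=\pi\,4^{1-2h}f_a(P)f_b(Q)\,\xi^{2h}F(\xi)^2,\qquad f_a(P)=\frac{(2a)^{2h-1}}{2\pi\Gamma(2h)}\,e^{\pi P/2a}\Big|\Gamma\Big(h+\frac{iP}{2a}\Big)\Big|^2. \tag{3.8}
$$

This product of two chiral factors is familiar from the BTZ/CFT correspondence [17].

Poisson summation of the images along the orbit gives $S_-=(N/2\pi)\sum_m\hat g(\omega+mv,m)$. The same expression with $\omega\to-\omega$ gives $S_+$. Since $F$ is unchanged under $(\nu,m)\to(-\nu,-m)$, we find

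$$
S_\pm=\sum_{m\in\mathbb Z}s_m^\pm,\qquad s_m^\pm=2^{1-4h}N\xi^{2h}\,f_a(\mp P_m)\,f_b(\mp Q_m)\,F_m(\xi)^2, \tag{3.9}
$$

where $P_m=\omega-(1-v)m$, $Q_m=\omega+(1+v)m$, and $F_m$ is $F$ at $\nu=\omega+mv$. We have taken $\eta\downarrow0$ term by term, which the bound (3.13) below justifies.

Because $f_a(P)=e^{\pi P/a}f_a(-P)$, each harmonic obeys its own balance relation,

$$
s_m^+=s_m^-\,\exp\frac{m(v_H-v)-\omega}{T_H}. \tag{3.10}
$$

For $v=v_H$ this gives $S_+/S_-=e^{-\omega/T_H}$, the thermal ratio of Refs. [4, 5, 12]. For $v<v_H$, the harmonics with $m(v_H-v)>\omega$ favour charging, and those with $m(v_H-v)<\omega$ favour discharging.

To weigh them against each other, we need estimates that survive the extremal limit. Stirling's formula gives $|\Gamma(h+iy)|^2\asymp(1+|y|)^{2h-1}e^{-\pi|y|}$. Hence, with constants depending only on $h$,

$$
f_a(P)\asymp(a+|P|)^{2h-1}\exp\Big(-\frac{\pi\max(-P,0)}{a}\Big). \tag{3.11}
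$$

It also gives

$$
f_a(P)=\frac{P^{2h-1}}{\Gamma(2h)}\,\big(1+o(1)\big)\qquad\text{as }P/a\to+\infty. \tag{3.12}
$$

Thus $f_a(P)$ extends continuously to $a=0$ wherever $P\ne0$.

Now let the parameters range over a compact set on which $r_+>0$, $0\le r_-\le r_+$, $\xi>0$ and $N^2>0$. We claim that, uniformly on this set and for all large $|m|$,

$$
s_m^\pm\le Ce^{-c|m|},\qquad F_m\ge1\text{ and is increasing on }[0,\xi]. \tag{3.13}
$$

For $0\le x\le\xi$ we have $V(x)=m^2xN(x)^2/[4(1+\epsilon x)]+O(|m|)$. This is positive for large $|m|$, because $xN(x)^2\ge\xi N(\xi)^2>0$. The statement about $F_m$ then follows from (3.7). We prove the exponential bound in three steps.

*Decay of the chiral factors.* For large $|m|$, $P_m$ and $Q_m$ have opposite signs. One of the two arguments in (3.9) is therefore negative, and (3.11) gives

$$
f_a(\mp P_m)f_b(\mp Q_m)\le C|m|^{4h-2}e^{-|m|I_*},\qquad I_*=\pi\min\Big\{\frac{1-v}{a},\frac{1+v}{b}\Big\}. \tag{3.14}
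$$

*Growth of the radial function.* Put $R(x)=x^hF_m(x)$, $D=(1+\epsilon x)\,d/dx$ and $k=|m|N(x)/2$. On $(0,\xi]$ the function $k$ is decreasing and $k\asymp|m|x^{-1/2}$. Equation (3.6) becomes $D^2R=UR$, where

$$
U=\frac{h(h-1)(1+\epsilon x)}{x^2}-\frac{PQ+w^2x}{4x}=k^2+O(|m|/x)+O(x^{-2}).
$$

For $Y=kR^2+(DR)^2/k$ we have

$$
DY=2R\,DR\Big(k+\frac Uk\Big)+\frac{Dk}{k}\Big(kR^2-\frac{(DR)^2}{k}\Big)\le\Big(2k+\frac{|U-k^2|}{k}+\frac{|Dk|}{k}\Big)Y .
$$

We integrate this inequality from $x=m^{-2}$ to $\xi$. Since $V=O(m^2)$, equation (3.7) gives $F_m=O(1)$ and $F_m'=O(m^2)$ at the lower end, so $Y=O(|m|^{2-4h})$ there. The second term in the last bracket is $O(x^{-1/2}+|m|^{-1}x^{-3/2})$ and integrates to $O(1)$. The third integrates to $\ln|m|+O(1)$. Using $R^2\le Y/k$, we obtain

$$
R(\xi)^2\le C|m|^{2-4h}e^{|m|I(\xi)},\qquad I(\xi)=\int_0^\xi\frac{N(x)\,dx}{1+\epsilon x}. \tag{3.15}
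$$

*Comparison of the exponents.* Let $\xi_*=(1-v^2)/(r_+v-r_-)^2$ be the zero of $N$. The substitution $x=\xi_*\sin^2\psi$ gives

$$
I(\xi_*)=\frac{\pi(1-v^2)}{|r_+v-r_-|+r_+-r_-v}=\frac{\pi(1-v^2)}{\max\{a(1+v),\,b(1-v)\}}=I_* .
$$

The same value results when $v=v_H$ and $\xi_*=\infty$. A timelike orbit has $\xi<\xi_*$, so $I_*-I(\xi)$ is positive. It is also continuous, and hence bounded below on our compact set. Multiplying (3.14) by (3.15) proves (3.13).

### 3.2 Charging dynamics

We now fix $r_+$, $r$ and $v$, and let $r_-\uparrow r_+$. Then $T_H\to0$, $a=(\pi+o(1))T_H$, and

$$
N^2\to N_0^2=(1-v)\big[(1+v)r^2-2r_+^2\big].
$$

We allow every orbit that remains timelike in this limit:

$$
\frac{2r_+^2}{r^2}-1<v<1. \tag{3.16}
$$

Such orbits exist at every radius. The QB may be at rest, $v=0$, anywhere outside the ergoregion, that is, for $r>\sqrt2\,r_+$.

Fix an integer $n\ge1$. We consider frequencies in a window around the $n$-th superradiant threshold, and let $\delta$ be the detuning below that threshold:

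$$
|\omega-n(1-v)|\le\frac{1-v}{2},\qquad \delta=n(v_H-v)-\omega. \tag{3.17}
$$

In this limit, constants may depend on $h,r_+,r,v$ and $n$, but not on $T_H$ or $\omega$. We write $s=s_n^+$ and separate this harmonic using (3.10):

$$
S_+=s+B_+,\qquad S_-=e^{-\delta/T_H}s+B_-,\qquad B_\pm=\sum_{m\ne n}s_m^\pm. \tag{3.18}
$$

For $m\neq n$ we have $|P_m|\ge(1-v)/2$. Each term of $B_\pm$ is thus continuous down to $T_H=0$, and by (3.13) so are the sums. A single term with large negative $m$ has $P_m>0$ and $F_m\ge1$, which bounds $B_-$ from below. For small $T_H$, throughout the window,

$$
0\le B_+\le C,\qquad c\le B_-\le C. \tag{3.19}
$$

As $T_H\to0$ and $\delta\to0$, the discharging background $B_-$ tends to

$$
B_n=\frac{2^{1-4h}N_0\,\xi^{2h}}{\Gamma(2h)}\sum_{j=1}^\infty\big[(1-v)j\big]^{2h-1}f_{2r_+}\big(2n-(1+v)j\big)\,F_{n-j}(\xi)^2>0, \tag{3.20}
$$

where $F_{n-j}$ is evaluated at $r_-=r_+$ and $\omega=n(1-v)$.

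For the separated harmonic, $-P_n=\delta+na/r_+$, so $a+|P_n|\asymp T_H+|\delta|$. As $T_H,\delta\to0$, we have $Q_n\to2n$, while $\epsilon$, $P_n$ and $w$ all vanish. The potential $V$ in (3.6) then vanishes, and $F_n\to1$. In particular, this harmonic has no node at the position of the QB.

Take $h<1/2$ and put $\alpha=1-2h$. By (3.11), for small $T_H+|\delta|$,

$$
s_n^++s_n^-\asymp f_a(P_n)+f_a(-P_n)\asymp(T_H+|\delta|)^{-\alpha}. \tag{3.21}
$$

The upper bound holds on the whole window. If $\delta\to0$ and $\delta/T_H\to+\infty$, then (3.12) gives more precisely

$$
s=\big(\Lambda_n+o(1)\big)\,\delta^{-\alpha},\qquad \Lambda_n=\frac{2^{1-4h}N_0\,\xi^{2h}}{\Gamma(2h)}\,f_{2r_+}(-2n)>0. \tag{3.22}
$$

One harmonic therefore diverges while the sum of all the others stays bounded.

The Neumann field has $\alpha=1/2$. The transparent field is covered by the same formulas. By (3.5), we only have to add the whole $h=3/4$ series to the background and divide all rates by two. This preserves (3.19), since the $m=n$ term of that series is $O((T_H+|\delta|)^{1/2})$.

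Finally, set $q=1/(1+e^{-\delta/T_H})$. Equation (3.18) gives the identity

$$
p-q=\frac{(1-q)B_+-qB_-}{S_++S_-}.
$$

Combining it with (3.19) and (3.21), we reach our first result.

**Charging law.** *Let $h<1/2$, or let the field be conformally coupled with the Neumann or transparent condition, in which case $\alpha=1/2$. On every orbit (3.16), for all small $T_H$ and all frequencies in the window (3.17),*

$$
\Big|\,p-\frac{1}{1+e^{-\delta/T_H}}\Big|\le C\,(T_H+|\delta|)^{\alpha},\qquad \Gamma^{\rm r}\asymp\frac{\mu^2\cos^2(\theta-\Theta)}{(T_H+|\delta|)^{\alpha}}. \tag{3.23}
$$

*In particular, $p\to1$ whenever $\delta\to0$ and $\delta/T_H\to+\infty$.*

With the charger off and the decoherence coupling ($A=0$, $\theta=0$), equations (2.4) and (2.5) become

$$
E(\tau)=\Delta\,p\,\big(1-e^{-\Gamma^{\rm r}\tau}\big),\qquad \mathcal W(\tau)=\max\{0,\,2E(\tau)-\Delta\}. \tag{3.24}
$$

Hence $E_\infty/\Delta\to1$ and $\mathcal W_\infty/\Delta\to1$. The capacity itself tends to the nonzero value $\Delta=n(1-v)/N_0$.

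The gap need not be tuned to within $T_H$. For any tolerance, (3.23) provides constants $x_0$ and $\delta_0$ such that $1-p$ is below that tolerance whenever $x_0T_H\le\delta\le\delta_0$. The width of this band stays finite as $T_H\to0$.

### 3.3 Effect of Hawking temperature on the maximum charge

A small detuning leaves thermal noise in the resonant harmonic, whereas a large one weakens that harmonic relative to the background. To find the best compromise, put $x=\delta/T_H$ and $L=\ln(1/T_H)$, and define

$$
C_n=\frac{B_n}{\Lambda_n}\quad\text{for a single }h<\tfrac12,\qquad C_n=\frac{B_n|_{h=1/4}+B_n|_{h=3/4}}{\Lambda_n|_{h=1/4}}\quad\text{for the transparent field}. \tag{3.25}
$$

We must minimize

$$
\frac{1-p}{p}=\frac{e^{-x}s+B_-}{s+B_+}. \tag{3.26}
$$

First choose $x=\alpha L$. Then $e^{-x}=T_H^\alpha=o((T_HL)^\alpha)$. By (3.22), the ratio (3.26) equals $(C_n+o(1))(\alpha T_HL)^\alpha$, which bounds the minimum from above.

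Conversely, for each $T_H$ take a minimizing frequency in the window. The minimum tends to zero, so (3.19) forces $s\to\infty$. The upper bound in (3.21) then forces $\delta\to0$. Consequently

$$
\frac{1-p}{p}=\big(1+o(1)\big)\Big(e^{-x}+\frac{B_n}{s}\Big).
$$

The first term must be $O((T_HL)^\alpha)$, so $x\ge(\alpha-o(1))L$. Equation (3.22) now applies, and the second term is $(C_n+o(1))(T_Hx)^\alpha$. This matches the upper bound and also forces $x\le(\alpha+o(1))L$. We have obtained our second result.

**Optimal charge.** *Under the assumptions of the charging law, as $T_H\to0$, the minimum over the window (3.17) and the minimizing detuning satisfy*

$$
\min_\omega\,(1-p)=\big(C_n+o(1)\big)\Big(\alpha\,T_H\ln\frac1{T_H}\Big)^{\alpha},\qquad \delta_{\rm opt}=\big(\alpha+o(1)\big)\,T_H\ln\frac1{T_H}. \tag{3.27}
$$

*For the Neumann and transparent fields with the charger off,*

$$
\max_\omega\frac{\mathcal W_\infty}{\Delta}=1-\big(\sqrt2\,C_n+o(1)\big)\sqrt{T_H\ln\frac1{T_H}}. \tag{3.28}
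$$

### 3.4 Effect of boundary condition and field mass

We next examine how far the assumptions are necessary. Besides fixed orbits, we consider a distant QB, meaning the limit $\xi\to0$ at fixed $\omega>0$, $v$ and $r_\pm$. In this limit $F_m\to1$, and the monotonicity in (3.13) justifies dominated convergence. Thus

$$
\frac{S_-}{S_+}\to\frac{K_-}{K_+},\qquad K_\pm=\sum_mf_a(\mp P_m)f_b(\mp Q_m). \tag{3.29}
$$

The transparent field has the same limit as the Neumann field, because its $h=3/4$ part carries an extra factor $\xi$.

#### 3.4.1 $h\ge1/2$ case

This case includes the Dirichlet field. By (3.11), the resonant term $s$ is now bounded on the window (3.17). Together with (3.19), this gives

$$
1-p\ge c>0\qquad\text{uniformly on the window as }T_H\to0. \tag{3.30}
$$

Therefore, *on any orbit (3.16) and at any threshold, complete charging in the extremal limit is possible if and only if $h<1/2$.*

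For a distant QB we can exclude even a partial inversion. Define

$$
\rho(P,Q)=f_a(P)f_b(Q)-f_a(-P)f_b(-Q).
$$

Up to a positive constant, $\rho=\sinh[\pi(y_1+y_2)]\,|\Gamma(h+iy_1)\Gamma(h+iy_2)|^2$, with $y_1=P/2a$ and $y_2=Q/2b$. Its derivative with respect to $y_i$ has the sign of

$$
\pi\cosh[\pi(y_1+y_2)]-2\sinh[\pi(y_1+y_2)]\,{\rm Im}\,\frac{\Gamma'}{\Gamma}(h+iy_i).
$$

This is positive, because for $h\ge1/2$

$$
\Big|{\rm Im}\,\frac{\Gamma'}{\Gamma}(h+iy)\Big|=\sum_{j=0}^\infty\frac{|y|}{(j+h)^2+y^2}\le\frac\pi2\tanh\pi|y|<\frac\pi2 .
$$

Hence $K_--K_+=\sum_m\rho(P_m,Q_m)$ is strictly increasing in $\omega$. It vanishes at $\omega=0$, since $\rho(-P,-Q)=-\rho(P,Q)$. So $p<1/2$ for every spin, orbital velocity and frequency, and a distant QB obeys the bounds (2.7).

#### 3.4.2 $h<1/2$ case

Here we show that a distant QB can be almost completely charged only if the hole is almost extremal. Compare the term $m$ of $K_-$ with the term $-m$ of $K_+$. The latter has the arguments $-\omega-(1-v)m$ and $-\omega+(1+v)m$, at least one of which is at most $-\omega$. In the former, both arguments are larger by $2\omega$.

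Since $a\le b$, this shift multiplies the product of the exponential factors in (3.11) by at least $e^{\pi\omega/b}$. It multiplies the product of the power factors by at least

$$
\Big(1+\frac{2\omega}{a}\Big)^{-\alpha}\Big(1+\frac{2\omega}{b}\Big)^{-\alpha}\ge\Big(\frac ab\Big)^{\alpha}\Big(1+\frac{2\omega}{b}\Big)^{-2\alpha}.
$$

The function $e^{\pi y}(1+2y)^{-2\alpha}$ has a positive lower bound on $y\ge0$. Summing over $m$ therefore gives

$$
\frac{1-p}{p}\ge c_h\Big(\frac{r_+-r_-}{r_++r_-}\Big)^{1-2h}, \tag{3.31}
$$

where $c_h>0$ depends only on $h$. For a distant QB, no choice of black hole mass, orbital velocity or gap improves the power in (3.27).

### 3.5 Direct comparison with the closed and thermal batteries

The results above hold for every $A$ and every $\theta$ with $\cos(\theta-\Theta)\neq0$, provided $\omega=N\Omega$ is tuned as in section 3.2. Table 2 follows from (2.6), (2.7) and (3.23).

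| Setting | Steady energy | Ergotropy | Ergotropy at $A=0$ |
|---|---|---|---|
| Closed QB | no steady state | maximum $\Delta A^2/\Omega^2$ | $0$ |
| Static hole [4] or co-rotating QB [5] | $\le\Delta/2$ | $\le\Delta A^2/\Omega^2$ at all times | $0$ |
| Tuned QB, $T_H\to0$ | $\frac\Delta2(1+\Delta/\Omega)$ | steady value $\frac\Delta2(1+\Delta/\Omega)$ | $\Delta$ |

*Table 2. Charging performance. The last row applies to the Neumann and transparent fields and to every $h<1/2$.*

Because $p\le1$, the last row is the largest value that (2.6) allows for any environment. It exceeds the closed-battery maximum exactly when $\cos\Theta>1/2$, that is, when $A<\sqrt3\,\Delta$. The range $A<\Delta$ of Ref. [4] is thus enlarged, and the gain now consists of recoverable work.

### 3.6 Charging stability

With the charger off and $\theta=0$, the upper population relaxes to $p$ from any initial state, and the coherences decay. In a thermal environment $p<1/2$, so a full QB loses all its ergotropy after the finite time

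$$
\frac{1}{\Gamma^{\rm r}}\ln\frac{1-p}{1/2-p}.
$$

For the tuned QB, the same relaxation leads to the charged state. No switch-off time has to be chosen, and after work is extracted the QB refills at the rate $\Gamma^{\rm r}$ of (3.23).

## 4 Quantum battery in AdS spacetime

Reference [4] found that the steady energy cannot distinguish the BTZ black hole from AdS spacetime. For the present orbits, the corresponding comparison keeps the metric (3.1) and the worldline but lets $\phi$ range over $\mathbb R$. There is then a single image, and the sum over $m$ in (3.9) becomes an integral.

This also gives a check on our normalization. Take $h=1/4$, $r_-=v=0$ and $\xi\to0$, so that $a=b$ and $N\xi^{1/2}\to1$. Barnes' first lemma gives

$$
\int dm\,\Big|\Gamma\Big(\frac14+i\frac{\omega-m}{2a}\Big)\Gamma\Big(\frac14+i\frac{\omega+m}{2a}\Big)\Big|^2=\frac{4\pi^3a}{\cosh(\pi\omega/a)}.
$$

It follows that $S_++S_-=1$, which agrees with the Neumann AdS rates of Ref. [4] at large radius.

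Now take the limit of section 3.2, with $\omega$ in a bounded set. The proof of (3.13) did not require $m$ to be an integer, so the large-$|m|$ part of the integral is uniformly bounded. On the remaining interval the integrand is bounded if $h\ge1/2$. If $h<1/2$, it is at most $C|P_m|^{2h-1}$, which is integrable. Hence $S_+\le C$. A unit interval of large negative $m$ gives $S_-\ge c$, as in (3.19). We conclude that

$$
1-p_{\rm AdS}\ge c>0\qquad\text{as }T_H\to0, \tag{4.1}
$$

for every $h$ and for all three boundary conditions.

Complete charging thus relies on the discreteness of the angular momentum. Two batteries with the same gap, acceleration and local geometry reach different steady charges in the two spacetimes.

## 5 Discussions and Conclusions

The effect has a simple interpretation. The poles of $f_a(P)$ at $P=-2ia(h+j)$, $j=0,1,\dots$, are the co-rotating quasinormal frequencies [17]. At extremality they merge into a branch point at $\nu=m$ (for the extremal Green function see Refs. [18, 19]). The superradiant threshold $\nu=mv_H$ moves to the same point. For $h<1/2$ the spectral weight diverges there, and a QB tuned to the low-frequency side sees essentially one superradiant harmonic. On a co-rotating orbit all the thresholds $m(v_H-v)$ collapse to zero, which explains why the effect is absent from Ref. [5].

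For a QB at rest, the support does no work with respect to $\partial_t$. An excitation through the $n$-th harmonic removes Killing energy $\omega$ and angular momentum $n$ from the field. With the reflecting Neumann condition neither can come from infinity, so the source is the rotating hole. By the first law, its entropy changes by $(nv_H-\omega)/T_H=\delta/T_H>0$, which is the exponent in (3.10). This is consistent with the absence of superradiance for source-free waves under reflecting conditions [20], because the QB is itself a source. It also needs none of the growing modes found for Robin conditions [21].

Our results have three limitations.

1. They concern the weak-coupling master equation on a fixed background, so $\mu\to0$ is taken before $T_H\to0$. The usual Markov criterion suggests $\mu^2\ll(T_H+|\delta|)^{1+\alpha}$, but we have not bounded the corrections at finite coupling.
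2. The approach to full charge is slow. For the conformal field, the missing fraction scales as $(1-J/M)^{1/4}$ up to a logarithm.
3. For the Dirichlet field we have excluded complete charging at the thresholds, and any inversion far from the hole. We have not excluded a partial inversion at finite radius.

In summary, a QB that sees a thermal field holds at most half of its capacity in the steady state, and never yields more work than the best closed QB. A tuned QB outside a near-extremal BTZ black hole approaches its full capacity without a charger, and the stored energy becomes entirely recoverable. Equation (3.27) gives the optimal approach to this limit, and $h<1/2$ is the exact condition on the field.

## References

[1] R. Alicki and M. Fannes, Phys. Rev. E **87** (2013) 042123.

[2] F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini and G. M. Andolina, Rev. Mod. Phys. **96** (2024) 031001.

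[3] A. E. Allahverdyan, R. Balian and Th. M. Nieuwenhuizen, Europhys. Lett. **67** (2004) 565.

[4] Z. Tian, X. Liu, J. Wang and J. Jing, *Dissipative dynamics of an open quantum battery in the BTZ spacetime*, arXiv:2409.09259.

[5] X. Liu, Z. Tian and J. Wang, *Open quantum battery in the background of a three-dimensional rotating black hole*, arXiv:2506.07568.

[6] X. Hao, T.-F. Gan, C.-T. Wu, T.-X. Ren, W.-W. Zhang and Y.-Z. Wu, arXiv:2606.25326.

[7] Ya. B. Zel'dovich, JETP Lett. **14** (1971) 180; W. G. Unruh, Phys. Rev. D **10** (1974) 3194.

[8] G. Menezes, *Spontaneous excitation of an atom in a Kerr spacetime*, arXiv:1611.00056.

[9] R. Alicki and A. Jenkins, *Interaction of a quantum field with a rotating heat bath*, arXiv:1702.06231.

[10] S. Lannebère and M. G. Silveirinha, *Negative spontaneous emission by a moving two-level atom*, arXiv:1610.05992.

[11] T. Ishii, Y. Kaku and K. Murata, *Energy extraction from AdS black holes via superradiance*, arXiv:2207.03123.

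[12] L. Hodgkinson and J. Louko, Phys. Rev. D **86** (2012) 064031, arXiv:1206.2055.

[13] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. **69** (1992) 1849.

[14] I. R. Klebanov and E. Witten, Nucl. Phys. B **556** (1999) 89.

[15] G. Lifschytz and M. Ortiz, Phys. Rev. D **49** (1994) 1929.

[16] I. Ichinose and Y. Satoh, Nucl. Phys. B **447** (1995) 340.

[17] D. Birmingham, I. Sachs and S. N. Solodukhin, Phys. Rev. Lett. **88** (2002) 151301.

[18] S. E. Gralla, A. Ravishankar and P. Zimmerman, *Horizon instability of the extremal BTZ black hole*, arXiv:1911.11164.

[19] M. Natsuume and T. Okamura, *Pole-skipping and zero temperature*, arXiv:2011.10093.

[20] L. Ortíz, *No superradiance for the scalar field in the BTZ black hole with reflexive boundary conditions*, arXiv:1110.2555.

[21] C. Dappiaggi, H. R. C. Ferreira and C. A. R. Herdeiro, *Superradiance in the BTZ black hole with Robin boundary conditions*, arXiv:1710.08039.
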